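\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{thm-restate}
\usepackage[capitalize]{cleveref}
\spnewtheorem{observation}{Observation}{\itshape}{\rmfamily}
\crefname{observation}{Observation}{Observations}
\crefname{problem}{Problem}{Problems}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\lib}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\exponent}{\mathsf{exponent}}
\newcommand{\mantissa}{\mathsf{mantissa}}

\begin{document}
\title{Undecidability of Accurate Polynomial Evaluation under Black-box Rounded Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Undecidability of Accurate Polynomial Evaluation}
\institute{}
\maketitle

\begin{abstract}
We study which polynomials can be evaluated with small relative error in rounded arithmetic, where each operation returns its exact result times an unknown factor close to one. Besides adding and multiplying, an algorithm may call a finite library of polynomial black-box operations, such as a fused multiply-add. In 2005, Demmel, Dumitriu and Holtz asked for a procedure that decides whether a given polynomial has an accurate algorithm.

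We prove that no such procedure exists in general: for one fixed library, the question is undecidable for polynomials in five real variables. The proof stores the configuration of a counter machine in the order of magnitude of a computed value, and tests it by absorption.

In contrast, we show that the question is decidable for every library of integer polynomials on $\C^n$, and also on $\R^n$ when algorithms may not branch. This determines the decidability of the black-box problem on both standard domains, with and without branching.
\end{abstract}

\section{Introduction}

Two programs that compute the same polynomial in exact arithmetic can behave very differently once their operations are rounded. Consider the following pair:
\begin{verbatim}
    u = x * x                u = x - y
    v = y * y                v = x + y
    return u - v             return u * v
\end{verbatim}
When $x$ is close to $y$, the left program may return no correct digit. The right program has small relative error on all inputs. One would like a compiler that finds such a program whenever there is one, and otherwise reports that there is none.

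Demmel, Dumitriu and Holtz~\cite{DDH} made this goal precise in the traditional model of error analysis~\cite{Higham}. Inputs are exact, and the result of each operation is multiplied by $1+\delta$, where all that is known about $\delta$ is that $|\delta|\le\eps$. An algorithm is \emph{accurate} if its relative error tends to zero with $\eps$, uniformly over its domain. They showed that even $x+y+z$ has no accurate algorithm built from addition, subtraction and multiplication.

Numerical software therefore relies on further operations that are implemented so as to commit only one small relative error. Examples are the fused multiply-add $x+yz$, accurate dot products, and the determinants used in computational geometry~\cite{Shewchuk}. The model of~\cite{DDH} accommodates these by allowing an arbitrary \emph{library} of polynomial \emph{black-box} operations. The problem posed there, and again in the survey~\cite{DDHK}, is to decide whether a given polynomial can be evaluated accurately with the operations at hand. The default domains are $\R^n$ and $\C^n$, and algorithms are considered both with and without branching on exact comparisons.

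Whether one given algorithm is accurate is a first-order question about the reals, and so is decidable. The difficulty lies in the quantifier over algorithms.

\subsection*{Our results}

Our main result is that this difficulty cannot be overcome. Throughout, libraries are finite and all polynomials have integer coefficients.

\begin{restatable}{theorem}{thmundec}\label{thm:undec}
There is a library $\lib$ for which it is undecidable whether a given polynomial in five variables has an accurate algorithm on $\R^5$. Moreover, there is an open semialgebraic set $\Omega\subseteq\R^5$ on which the problem for $\lib$ is undecidable both with and without branching.
\end{restatable}

The theorem does not hinge on how much accuracy is demanded. Each polynomial in our reduction either can be evaluated with relative error $O(\eps)$, or cannot be approximated to within any constant factor at any precision. This remains true if algorithms may also multiply by arbitrary real constants.

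The algorithms that we construct on $\R^5$ make a single comparison. Our second result shows that branching is needed for undecidability on $\R^n$, and that it does not lead to undecidability on $\C^n$.

\begin{restatable}{theorem}{thmdec}\label{thm:dec}
Given a library $\lib$ and a polynomial $p$ in $n$ variables, it is decidable whether $p$ has an accurate branch-free algorithm on $\R^n$. It is also decidable whether $p$ has an accurate algorithm on $\C^n$, where branching makes no difference.
\end{restatable}

The black-box problem thus has the following status.
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline
Domain & With branching & Branch-free\\
\hline
$\C^n$ & decidable & decidable\\
$\R^n$ & undecidable & decidable\\
open semialgebraic subsets of $\R^n$ & undecidable & undecidable\\
\hline
\end{tabular}
\end{center}
The library in \cref{thm:undec} is built for the purpose, and the theorem makes no claim about particular small libraries, such as the empty one or the fused multiply-add alone. As in~\cite{DDH}, division is not available. We give no complexity bound for \cref{thm:dec}.

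\subsection*{Related work}

The closest work is that of Demmel, Dumitriu and Holtz~\cite{DDH}, surveyed together with Koev in~\cite{DDHK}. They prove that the zero set of an accurately evaluable polynomial must be \emph{allowable}, that is, assembled in a prescribed way from the zero sets of the available operations. For black-box arithmetic they complement this with sufficient conditions over $\C^n$. They obtain a complete decision procedure for homogeneous polynomials on $\C^n$ when the library is empty. Over the reals they show that the zero set does not determine the answer, and they analyse the terms of $p$ that dominate near it. Our lower bound also rests on dominant terms, but at infinity: all the polynomials in our reduction vanish only at the origin. To our knowledge, no version of the problem was previously known to be undecidable.

The key idea of our reduction is due to Lefaucheux, Ouaknine, Purser and Sharifi~\cite{LOPS}, who proved that reachability is undecidable for linear dynamical systems under floating-point rounding. They keep the counters of a Minsky machine in the exponents of floating-point numbers. They test the counters with a \emph{filter} based on $(u+v)-u$, which loses $v$ when $v$ is absorbed by $u$. For their decidability result they show that, without cancellation, a rounded value is within a bounded factor of its largest contribution. We use both ideas. The new obstacle is that in~\cite{LOPS} the reduction chooses the program, whereas here it chooses only the operations, and must rule out every unintended way of combining them.

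Reachability for linear systems under fixed-point rounding is studied in~\cite{Baier}. On the practical side, tools such as Herbie~\cite{Herbie} search heuristically for more accurate forms of an expression, without attempting to certify that no accurate form exists.

\paragraph*{Organisation}
\cref{sec:prelim} defines the model and the problem, and \cref{sec:undec} proves \cref{thm:undec}. \cref{sec:profiles} describes the magnitudes of the values computed by a branch-free algorithm. From this description we derive \cref{thm:dec} in \cref{sec:dec}. Two routine proofs are placed in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algorithms in rounded arithmetic}

We follow the model of~\cite[Section~2]{DDH}. A \emph{library} $\lib$ is a finite set of polynomials with integer coefficients. The \emph{operations} are binary addition, binary multiplication and the members of $\lib$.

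\begin{definition}
An \emph{algorithm} over $\lib$ is a finite tree. An \emph{operand} at a node is, up to sign, either $0$, an input, or the result of an operation earlier on the path from the root. There are three kinds of node.
\begin{itemize}
\item An operation node applies an operation $f$ to operands $u_1,\dots,u_k$. Its \emph{result} is $(1+\delta)f(u_1,\dots,u_k)$, where $\delta$ is the rounding error of that node.
\item A test node compares two operands exactly, and branches on the outcome: $<$, $=$ or $>$ over $\R$, and $=$ or $\ne$ over $\C$.
\item A leaf returns an operand.
\end{itemize}
The algorithm is \emph{branch-free} if it has no test nodes.
\end{definition}

Negation is thus exact, and subtraction is a case of addition. The operand $0$ is only a convenience, as it can be computed exactly by subtracting an input from itself. The errors at different nodes are unrelated. They are real or complex according to the domain.

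\subsection{Accuracy}

We write $A(x,\delta)$ for the output of algorithm $A$ on input $x$ under the vector of errors $\delta$.

\begin{definition}[{\cite[Definition~2.1]{DDH}}]
An algorithm $A$ is \emph{accurate} for $p$ on a domain $D$ if for every $\eta\in(0,1)$ there is $\eps\in(0,1)$ such that
\[
|A(x,\delta)-p(x)|\le\eta\,|p(x)|\quad\text{whenever $x\in D$ and all $|\delta_i|\le\eps$.}
\]
\end{definition}

\begin{problem}[Accurate Evaluation Problem]\label{prob:acc}
Given a library $\lib$, a polynomial $p$ with integer coefficients and a domain $D$, decide whether some algorithm over $\lib$ is accurate for $p$ on $D$.
\end{problem}

Semialgebraic sets are given by polynomials with rational coefficients. We use Tarski's theorem that the first-order theory of the ordered field $\R$ is decidable~\cite{Tarski}.

Constants hidden in $O(\cdot)$, $\Theta(\cdot)$ and $\asymp$ may depend on the algorithm, but never on $x$, $\delta$ or $\eps$, and $\eps$ is assumed to be sufficiently small. The following standard facts follow by expanding the factors $1+\delta_i$.

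\begin{observation}\label{obs:sum}
Suppose that $g_1,\dots,g_m$ have been computed with relative error $O(\eps)$. Then their product can be computed with relative error $O(\eps)$. So can any fixed integer linear combination $g$ of them, by repeated addition, provided that $|g_i|=O(|g|)$ for all $i$.
\end{observation}

\section{Undecidability of accurate evaluation}\label{sec:undec}

This section proves our main result.

\thmundec*

The construction uses three quantities $w$, $s$ and $a$, each a polynomial in the inputs. An integer $j$ is represented by a computed value of about $ws^j$. The library lets an algorithm pass from $j$ to $j'$ when a counter machine allows it, and the polynomial to be evaluated is essentially $ws^N$.

The hard inputs are those with $w\gg s\gg a\gg1$. On these, the exponent of $s$ holds the state of the simulation, while the other two exponents record misuse. Multiplying two values raises the exponent of $w$, and failing a test lowers the exponent of $a$. We shall see that neither can be undone.

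\subsection{From counter machines to rules}

A \emph{rule} is a tuple of integers $(k,r,k',r')$ with $k\ge1$ and $k'\ge0$. A finite set of rules \emph{generates} the least set $G\subseteq\Z$ that contains every $j\le0$ and satisfies, for each rule,
\begin{equation}\label{eq:rule}
m\in\N\ \text{ and }\ km+r\in G\quad\Longrightarrow\quad k'm+r'\in G.
\end{equation}

\begin{restatable}{lemma}{lemrules}\label{lem:rules}
There is a finite set of rules for which membership in the generated set $G$ is undecidable, and indeed complete for the recursively enumerable sets.
\end{restatable}

This is the Minsky--Conway encoding of counter machines~\cite{Minsky,Conway}, run backwards; see \cref{app:rules}. We fix these rules and the set $G$ for the rest of the section.

\subsection{The library}

Let $y=(y_0,\dots,y_4)$, $|y|^2=\sum_i y_i^2$ and $(c_1,c_2,c_3,c_4)=(2,3,5,7)$. Put $z_i=y_i-c_iy_0$ for $1\le i\le4$, and define the following polynomials in $y$:
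\[
w=z_1^2,\qquad s=1+z_2^2,\qquad a=1+z_3^2,\qquad E=z_4wsa-1,\qquad B=2+|y|^2 .
\]
For real $y$ we have $s,a\ge1$, and $w,s,a,z_4^2=O(B)$. Since $1+E=z_4wsa$, any monomial in $w^{\pm1},s^{\pm1},a^{\pm1}$ becomes a polynomial in $y$ when multiplied by a high enough power of $1+E$.

A \emph{filter} has one or two arguments $t_i$, and consists of a \emph{main term} $M$ and a \emph{guard} $\Gamma$. Write $T_i=t_i/w$. We use the following filters.
\begin{description}
\item[Descent.] There is one argument, and
\[
M=ws^{-1}T_1,\qquad \Gamma=T_1^2.
\]
\item[Rule $(k,r,k',r')$.] There are two arguments. With $U=s^{-r}T_1T_2^{k}$,
\[
M=ws^{r'}T_2^{-k'}U^{k'+3},\qquad \Gamma=U^2+U^{-2}+T_2^2 .
\]
\end{description}
To see what they do, take $t_i=ws^{j_i}$ and let $s$ grow. The descent guard stays bounded exactly when $j_1\le0$, and the main term is $ws^{j_1-1}$. The guard of a rule stays bounded exactly when $j_2=-m$ and $j_1=km+r$ for some $m\ge0$. In that case $U=1$ and the main term is $ws^{k'm+r'}$.

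For each filter, let $\gamma_1$ be the first term of $\Gamma$, and let $\tau$ be the part of the monomial $M\gamma_1$ that involves the arguments $t_i$. Thus $\tau=\mu M\gamma_1$, where $\mu=w^is^j$ for some $i\in\N$ and $j\in\Z$.

\begin{observation}\label{obs:shape}
Consider $M$ and the products $M\gamma$, where $\gamma$ is a term of $\Gamma$. Each of these is $w$, times a power of $s$, times a monomial in the $T_i$ in which every argument of the filter has positive exponent. The corresponding monomial in the $t_i$ divides $\tau$.
\end{observation}
For the descent filter this is immediate. For a rule, the exponents of $(T_1,T_2)$ in $MU^{-2}$ are $(k'+1,\,k(k'+1)-k')$, which are both positive. To obtain $M$, $MT_2^2$ and $MU^2$ one adds $(2,2k)$, $(2,2k+2)$ and $(4,4k)$ respectively, and the last of these is the largest in both coordinates.

Each filter yields two operations, one for each $e\in\{0,1\}$:
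\begin{equation}\label{eq:box}
f_e(y,t)=(1+E)^L\,M\Bigl(e+\frac{\Gamma}{a}\Bigr)\;+\;E^2\,|y|^2B^K\,\tau .
\end{equation}
Here $L\ge1$ is large enough that, for every filter, the first summand is a polynomial in $y$ and $t$. This polynomial is divisible by $z_4$ and by each $t_i$. The integer $K$ is large enough that its degree in $y$ is at most $2K$. We call the second summand the \emph{lock}. Its purpose is to swamp the first summand unless $y$ is filled with the actual input.

The library $\lib$ consists of
\[
w(y),\qquad E(y)\cdot t,\qquad\text{and}\qquad f_0(y,t),\ f_1(y,t)\ \text{ for every filter.}
\]
Finally, fix $J\ge3$ such that $\mu=O(B^{J-K-1})$ for every filter. For $N\ge1$ and $x=(x_0,\dots,x_4)$, let
\[
p_N(x)=ws^N+E^2\,|x|^2B^{J+N},\qquad \Omega=\{x\in\R^5\mid E^2B^J<2\}.
\]
Here and below, $w,s,a,E,B$ are evaluated at the input $x$ unless another argument is shown. We will prove that $p_N$ can be evaluated accurately if and only if $N\in G$.

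\subsection{An accurate algorithm when \texorpdfstring{$N\in G$}{N is in G}}

Since $B\ge2$ and $J\ge3$, on $\Omega$ we have
\begin{equation}\label{eq:omega}
|E|\le B^{-1}\le\tfrac12\qquad\text{and}\qquad w^{-1}=\frac{z_4sa}{1+E}=O(B^3).
\end{equation}
We first show that, when the guard is bounded, the main term can be recovered by adding a disturbance and subtracting it again, as in the filter of~\cite{LOPS}.

\begin{lemma}\label{lem:filter}
Let $x\in\Omega$, and let $t$ be non-zero operands for a filter such that $\Gamma=O(1)$. Then three operations compute $(1+E)^LM$ with relative error $O(\eps)$.
\end{lemma}
\begin{proof}
Perform the following steps, each of which is rounded:
\[
u_1\leftarrow f_1(x,t),\qquad u_0\leftarrow f_0(x,t),\qquad v\leftarrow u_1-u_0 .
\]
The first summand of \eqref{eq:box} is $O(|M|)$, because $a\ge1$ and $1+E=\Theta(1)$. The lock equals $E^2|x|^2B^K\mu\cdot M\gamma_1$. This is also $O(|M|)$, because $E^2|x|^2B^K\mu=O(E^2B^J)=O(1)$ and $0\le\gamma_1\le\Gamma$. Hence all three roundings cause an absolute error of $O(\eps|M|)$. The exact difference is $f_1-f_0=(1+E)^LM$, whose absolute value is $\Theta(|M|)$.
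\qed\end{proof}

\begin{lemma}\label{lem:token}
For every $j\in G$ there are $\kappa\in\N$ and a branch-free algorithm that computes $ws^j(1+E)^\kappa$ on $\Omega$ with relative error $O(\eps)$.
\end{lemma}
\begin{proof}
For $j=0$, apply the operation $w$ to the input. If $t_1$ is the value computed for some $j\le0$, then $T_1=\Theta(s^j)=O(1)$. \cref{lem:filter} for the descent filter then gives the claim for $j-1$. So the claim holds for all $j\le0$.

It remains to show that the claim is preserved by \eqref{eq:rule}. Let $t_1$ and $t_2$ be the values computed for $km+r$ and for $-m$. Then $U=\Theta(1)$ and $T_2=O(1)$, so the guard of the rule is $O(1)$. The main term is a monomial with positive exponents in $t_1$ and $t_2$, so it equals $ws^{k'm+r'}(1+E)^{\kappa}(1+O(\eps))$ for some $\kappa\in\N$. \cref{lem:filter} gives the claim for $k'm+r'$.
\qed\end{proof}

\begin{proposition}\label{prop:yes}
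Let $N\ge1$ belong to $G$. Then $p_N$ can be computed with relative error $O(\eps)$ by a branch-free algorithm on $\Omega$, and by an algorithm with one test on $\R^5$.
\end{proposition}
\begin{proof}
On all of $\R^5$, a value known with relative error $O(\eps)$ can be multiplied by $x_i$, by $B$ or by $E$ while keeping relative error $O(\eps)$. For $B$ this is \cref{obs:sum}, and for $E$ we use the operation $E(y)\cdot t$. In particular, we can compute $|x|^2$ and $E^2|x|^2B^i$ in this way for any fixed $i$.

Expand $ws^N$ as an integer combination of monomials $x^\alpha$. Their degrees lie between $2$ and $2N+2$, so
\begin{equation}\label{eq:mono}
|x^\alpha|\le|x|^2B^N\le B^{N+1}.
\end{equation}

Suppose first that $x\in\Omega$. By \cref{lem:token} we can compute $\theta=ws^N(1+E)^\kappa$, and we must remove the factor $(1+E)^\kappa$. Truncating the power series of $(1+Z)^{-\kappa}$ gives $F,H\in\Z[Z]$ with $1=(1+Z)^\kappa F(Z)+Z^{N+4}H(Z)$. Therefore
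\[
p_N=F(E)\,\theta+E^{N+4}H(E)\,ws^N+E^2|x|^2B^{J+N}.
\]
This expresses $p_N$ as an integer combination of terms $E^i\theta$, terms $E^{N+4+i}x^\alpha$, and $E^2|x|^2B^{J+N}$. Each of them can be computed with relative error $O(\eps)$. By \eqref{eq:omega} and \eqref{eq:mono},
\[
|E^i\theta|=O(ws^N)\qquad\text{and}\qquad|E^{N+4+i}x^\alpha|\le B^{-3}=O(ws^N).
\]
Both summands in the definition of $p_N$ are non-negative, so every term is $O(p_N)$. \cref{obs:sum} now gives the algorithm on $\Omega$.

On $\R^5$, compute $E^2|x|^2B^J$ and $|x|^2$, and compare the results. If the first is strictly smaller, then $x\ne0$ and $E^2B^J<2$, so we may run the algorithm above. Otherwise $|x|^2\le2E^2|x|^2B^J$, and \eqref{eq:mono} gives $|x^\alpha|\le2p_N$. In this case we add up the monomials of $ws^N$ and the term $E^2|x|^2B^{J+N}$ directly, and \cref{obs:sum} applies again.
\qed\end{proof}

\subsection{No accurate algorithm when \texorpdfstring{$N\notin G$}{N is not in G}}

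We run an arbitrary algorithm on a symbolic input with three widely separated scales, and only at the end substitute real numbers.

Let $\K=\R(\xi_1,\xi_2,\xi_3)$. Write a non-zero $v\in\K$ as a quotient of polynomials, and divide their leading terms in the lexicographic order with $\xi_1>\xi_2>\xi_3$. The outcome has the form $\lambda\,\xi_1^{2i}\xi_2^{2j}\xi_3^{2l}$ with $\lambda\in\R\setminus\{0\}$ and $i,j,l\in\frac12\Z$. We put
\[
\mantissa(v)=\lambda,\qquad\exponent(v)=(i,j,l),
\]
and call $i$ the \emph{height} of $v$. Exponents are ordered lexicographically, and $\exponent(0)=-\infty$. Giving each element the sign of its mantissa makes $\K$ an ordered field. We use three elementary properties.
\begin{itemize}
\item The exponent of a product is the sum of the exponents.
\item The exponent of a sum is at most the largest exponent of its terms. Equality holds unless the mantissas of the terms with that exponent add up to zero. In particular, it holds for sums of non-negative terms.
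\item For any finitely many elements of $\K$, there is a real point at which they are all defined and have the same signs as in $\K$. To find it, choose $\xi_3$ large, then $\xi_2$ large, and then $\xi_1$ large.
\end{itemize}

The symbolic input $x\in\K^5$ is given by $x_0=\xi_1^4$ and
\[
x_i=c_ix_0+\xi_i\quad(1\le i\le3),\qquad x_4=c_4x_0+\frac{1}{\xi_1^2(1+\xi_2^2)(1+\xi_3^2)} .
\]
On this input $E=0$, and $w$, $s$, $a$ have exponents $(1,0,0)$, $(0,1,0)$, $(0,0,1)$. The inputs $x_0,\dots,x_4$ all have exponent $(2,0,0)$, and their mantissas are $1,2,3,5,7$.

Fix an algorithm over $\lib$, which may additionally use rounded multiplications by real constants, and fix $\eps\in(0,1)$. Run the algorithm on $x$ in $\K$. At each operation, choose a real error $\delta\in[-\eps,\eps]$ so that the following holds.
\begin{quote}
If the result is non-zero, then its mantissa is not a rational multiple of the mantissa of an input or of an earlier non-zero result.
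\end{quote}
This excludes only countably many values of $\delta$. Rounding never changes an exponent. Our choice of errors leaves very little room for cancellation.

\begin{lemma}\label{lem:cancel}
Let $u,v$ be operands in this run and let $c\in\{1,2,3,5,7\}$. Then
\[
\exponent(u-cv)=\max\{\exponent(u),\exponent(v)\},
\]
unless $c=1$ and $u=v$, or $c=c_i$ and $(v,u)=\pm(x_0,x_i)$ for some $1\le i\le 4$.
\end{lemma}
\begin{proof}
If the equality fails, then $u,v\ne0$ and $\mantissa(u)=c\cdot\mantissa(v)$. By the choice of errors, there are two possibilities. Either $u$ and $v$ are the same result up to sign, which forces $c=1$ and $u=v$. Or both are inputs up to sign. Then the signs agree, and as the mantissas of $x_1,\dots,x_4$ are distinct primes, we are in one of the two stated cases.
\qed\end{proof}

We can now state the invariant of the run.

\begin{definition}
An element of $\K$ is \emph{admissible} if it is zero, or its exponent $(i,j,l)$ satisfies one of the following:
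\[
i\ge2;\qquad\quad i=1\text{ and }l<0;\qquad\quad i=1,\ l=0\text{ and }j\in G.
\]
\end{definition}

The next lemma shows that $E$ recognises the input among all tuples of operands.

\begin{lemma}\label{lem:lock}
Let $y$ be a tuple of five admissible operands in the run. Then $w(y)$ is admissible. If $y\ne x$, then $E(y)$ has exponent $(0,0,0)$ or height at least~$2$.
\end{lemma}
\begin{proof}
Call $i\in\{1,\dots,4\}$ \emph{matched} if $(y_0,y_i)=\pm(x_0,x_i)$, in which case $z_i(y)=\pm z_i(x)$. If $i$ is unmatched, then by \cref{lem:cancel} the value $z_i(y)$ is zero or has height at least $1$. If moreover $y_0=\pm x_0$, then it is non-zero and has height at least $2$.

Consequently $w(y)$ has exponent $(1,0,0)$ if $1$ is matched, and otherwise is zero or has height at least $2$. As $0\in G$, it is admissible.

Now let $y\ne x$ and put $P=z_4(y)w(y)s(y)a(y)$, so that $E(y)=P-1$. The factors $s(y)$ and $a(y)$ are at least $1$, and so have non-negative height.
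\begin{itemize}
\item If all indices are matched, then $y=-x$ and $P=-1$.
\item If $4$ is unmatched, then each of $z_4(y)$ and $w(y)$ is zero or has height at least $1$. So $P$ is zero or has height at least $2$.
\item If $4$ is matched and some $i\le3$ is not, then $y_0=\pm x_0$ and $z_4(y)$ has height $-1$. The factors $w(y),s(y),a(y)$ are non-zero with non-negative height, and the one containing $z_i(y)^2$ has height at least $4$. So $P$ has height at least $3$.
\end{itemize}
In every case $E(y)\in\{-1,-2\}$, or $E(y)$ has height at least $2$.
\qed\end{proof}

\begin{lemma}\label{lem:invariant}
Every operand in the run is admissible.
\end{lemma}
\begin{proof}
The inputs have height $2$. We show that each operation takes admissible operands to an admissible result.

\smallskip\noindent\emph{Basic operations.}
By \cref{lem:cancel}, a sum is zero or has the exponent of one of its operands. A product is zero or has height at least $2$. Multiplication by a real constant gives zero or preserves the exponent.

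\smallskip\noindent\emph{The operations $w(y)$ and $E(y)\cdot t$.}
The first is covered by \cref{lem:lock}. The second gives zero if $y=x$. If $y\ne x$, then by the same lemma it gives zero, or a value with the exponent of $t$, or a value of height at least $2$.

\smallskip
It remains to consider $f_e(y,t)$. This vanishes if $y=0$ or if some $t_i=0$, so assume otherwise.

\smallskip\noindent\emph{Filters with $y\ne x$.}
Let $Y=\max_i\exponent(y_i)$, whose first coordinate is at least $1$. Both $|y|^2$ and $B(y)$ have exponent $2Y$. By \cref{lem:lock}, the lock has exponent at least $(2K+2)Y+\exponent(\tau)$.

Every monomial of the first summand of \eqref{eq:box} has degree at most $2K$ in $y$, and its part in $t$ divides $\tau$ by \cref{obs:shape}. As the $t_i$ have positive exponents, such a monomial has exponent at most $2KY+\exponent(\tau)$. The lock therefore strictly dominates, and the result has height at least $2$.

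\smallskip\noindent\emph{Filters with $y=x$.}
Now $E=0$, so $f_e=M(e+\Gamma/a)$. The bracket is a sum of non-negative terms. Hence the exponent of $f_e$ is the largest exponent among the products $M\gamma/a$, for $\gamma$ a term of $\Gamma$, together with $M$ if $e=1$. By \cref{obs:shape}, each of these is $w$, times a power of $s$, times $1$ or $a^{-1}$, times positive powers of all the $T_i$.

By admissibility, each $T_i$ has height $0$ or at least $1$. If some $T_i$ has height at least $1$, then the result has height at least $2$. Otherwise $\exponent(T_i)=(0,j_i,l_i)$ with $l_i\le0$ for all $i$, and the result has height $1$. The last coordinate of its exponent is then negative, and we are done, unless all $l_i$ are zero, $e=1$, and the largest exponent is that of $M$.

In this remaining case every $j_i$ belongs to $G$, and $\exponent(\gamma/a)\le(0,0,0)$ for every term $\gamma$ of $\Gamma$. Since $\exponent(\gamma)$ has the form $(0,j,0)$, this says that $j\le0$.
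\begin{itemize}
\item For the descent filter we obtain $j_1\le0$. The result has exponent $(1,j_1-1,0)$, and $j_1-1\in G$.
\item For a rule, the terms $U^2$ and $U^{-2}$ give $j_1+kj_2-r=0$, and the term $T_2^2$ gives $j_2\le0$. Put $m=-j_2\in\N$, so that $km+r=j_1\in G$. The result has exponent $(1,k'm+r',0)$, and $k'm+r'\in G$ by \eqref{eq:rule}.\qed
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:no}
Let $N\notin G$, and let $A$ be an algorithm over $\lib$ that may also use multiplications by real constants. For all $\eps\in(0,1)$ and $C>1$ there are $x\in\Omega$ and errors $|\delta_i|\le\eps$ such that
\[
|A(x,\delta)|<C^{-1}p_N(x)\qquad\text{or}\qquad|A(x,\delta)|>C\,p_N(x).
\]
\end{proposition}
\begin{proof}
On the symbolic input, $p_N(x)=ws^N$ is positive and has exponent $(1,N,0)$, so it is not admissible. The output is admissible by \cref{lem:invariant}, and thus has a different exponent. Hence one of the two inequalities holds in $\K$.

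Choose real values of $\xi_1,\xi_2,\xi_3$ at which the inputs are defined, and which preserve the sign of the output, this inequality, and the outcome of every test in the run. On the resulting real input, and with the same errors $\delta$, the algorithm follows the same path, and the inequality holds. This input satisfies $E=0$, so it lies in $\Omega$.
\qed\end{proof}

\begin{proof}[of \cref{thm:undec}]
The library $\lib$ and the set $\Omega$ are fixed, and $p_N$ is computable from $N$. By \cref{prop:yes,prop:no}, for $N\ge1$ the condition $N\in G$ is equivalent to each of the following: $p_N$ has an accurate algorithm on $\R^5$; it has one on $\Omega$; it has a branch-free one on $\Omega$. \cref{lem:rules} completes the proof.
\qed\end{proof}

\begin{corollary}
For the library $\lib$ and the domain $\R^5$, \cref{prob:acc} is complete for the recursively enumerable sets. The size of a smallest accurate algorithm, when one exists, is not bounded by any computable function of $p$.
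\end{corollary}
\begin{proof}
Accuracy of a given algorithm is decidable by Tarski's theorem. So the positive instances can be enumerated, and a computable size bound would make them decidable. Hardness follows from \cref{lem:rules} and the reduction above.
\qed\end{proof}

\section{Magnitudes in branch-free algorithms}\label{sec:profiles}

We now turn to \cref{thm:dec}. From here on $\lib$ is an arbitrary library, the inputs are $x=(x_1,\dots,x_n)$, and $p\ne0$. The domain $D$ is $\C^n$, or a semialgebraic subset of $\R^n$ that contains a non-empty open cone, such as $\R^n$ itself.

In a branch-free algorithm every result is a polynomial $v\in\Z[x,\delta]$. We show that the size of $v$ is governed by a finite set of polynomials in $x$, which does not depend on any cancellation between earlier results.

\subsection{Patterns and profiles}

Take an operation and fill each argument with $0$, some $\pm x_j$, or some $\pm t_i$, where the $t_i$ are indeterminates. If the resulting polynomial is non-zero, we call it a \emph{pattern} and write it as
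\[
\pi(x,t_1,\dots,t_l)=\sum_\beta c_\beta(x)\,t^\beta ,
\]
where the sum is over non-zero coefficients. The indeterminates are renamed so that $t_1,\dots,t_l$ are exactly those that occur, and $l=0$ is allowed. There are finitely many patterns.

Go through the steps of a branch-free algorithm in order, treating distinct earlier results as distinct indeterminates. A step that gives the zero polynomial can be deleted and its result replaced by $0$. Every other step has the form
\begin{equation}\label{eq:step}
v=(1+\delta')\,\pi(x,v_1,\dots,v_l),
\end{equation}
where $\pi$ is a pattern, $v_1,\dots,v_l$ are distinct earlier results, and $\delta'$ is a new error. Conversely, every such step can be carried out. By appending an addition of $0$, which does not affect accuracy, we may assume that the output is a result.

\begin{definition}
For a pattern $\pi$ and non-empty finite sets of polynomials $S_1,\dots,S_l$, let
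\[
\pi[S_1,\dots,S_l]=\bigcup_\beta c_\beta\,S_1^{\beta_1}\cdots S_l^{\beta_l},
\]
where products of sets are taken elementwise. The \emph{profile} of the result $v$ in \eqref{eq:step} is $S(v)=\pi[S(v_1),\dots,S(v_l)]$.
\end{definition}

Members of a profile are considered up to non-zero rational factors, and we fix one representative of each. By induction, a profile is a non-empty finite set of non-zero polynomials, each a product of coefficients of patterns. Also by induction, the exact value $v(x,0)$ is a rational linear combination of the members of $S(v)$.

\subsection{Accuracy in terms of profiles}

For a fixed $x$, let $\|v\|$ be the largest absolute value of a coefficient of $v(x,\cdot)$, viewed as a polynomial in $\delta$.

\begin{restatable}{lemma}{lemnorm}\label{lem:norm}
Every result $v$ satisfies $\|v\|\asymp\max_{g\in S(v)}|g(x)|$, uniformly in $x$.
\end{restatable}

The reason is that each result carries its own factor $1+\delta_i$, so distinct monomials in earlier results cannot cancel. The proof is in \cref{app:norm}.

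\begin{proposition}\label{prop:criterion}
A branch-free algorithm with output $v$ is accurate for $p$ on $D$ if and only if $v(x,0)=p(x)$ as polynomials and $|g|=O(|p|)$ on $D$ for all $g\in S(v)$. In that case every $g\in S(v)$ has degree at most $\deg p$.
\end{proposition}
\begin{proof}
Suppose that the algorithm is accurate. Letting $\eta$ tend to zero gives $v(x,0)=p(x)$ on $D$, and hence identically, as $D$ has interior points. Taking $\eta=\frac12$ gives a fixed $\eps$ such that $|v(x,\delta)|\le\frac32|p(x)|$ whenever all $|\delta_i|\le\eps$. All norms on the polynomials in $\delta$ of bounded degree are equivalent, so $\|v\|=O(|p|)$. Now apply \cref{lem:norm}.

Conversely, $|v(x,\delta)-v(x,0)|=O(\eps\|v\|)$, which is $O(\eps|p|)$ by \cref{lem:norm}.

For the last claim, choose a ray in $D$ on which the top-degree part of $g$ does not vanish, and compare the growth of $g$ and $p$ along it.
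\qed\end{proof}

This degree bound is the only place where we need the cone. It can fail on the set $\Omega$ of \cref{sec:undec}, where arbitrarily high powers of $1+E$ stay bounded.

\section{Decidability without branching}\label{sec:dec}

Let $d=\deg p$. Let $\mathcal P$ be the set of products of coefficients of patterns that have degree at most $d$, taken up to rational factors. This set is finite and computable, and by \cref{prop:criterion} it contains the profile of any accurate output.

For each non-empty $S\subseteq\mathcal P$, define
\[
A_S=\{v(x,0)\mid v\text{ is a result of some branch-free algorithm and }S(v)=S\}.
\]
This is a subset of the finitely generated abelian group $\Z[x]_{\le d}$ of integer polynomials of degree at most $d$.

\begin{lemma}\label{lem:groups}
Each $A_S$ is empty or a subgroup of $\Z[x]_{\le d}$. One can determine which is the case, and compute generators.
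\end{lemma}
\begin{proof}
Any finitely many results can be obtained as distinct results of a single algorithm, by running disjoint copies of the algorithms that produce them. Hence, whenever $S=\pi[S_1,\dots,S_l]\subseteq\mathcal P$,
\begin{equation}\label{eq:closure}
g_1\in A_{S_1},\ \dots,\ g_l\in A_{S_l}\quad\Longrightarrow\quad\pi(x,g_1,\dots,g_l)\in A_S .
\end{equation}
The pattern $t_1-t_2$ takes $(S,S)$ to $S$. So $A_S$ is closed under subtraction, which proves the first claim.

We compute the sets $A_S$ by saturation. We maintain sets $A'_S\subseteq A_S$, each either empty or a subgroup given by generators. Initially all are empty. In each round we consider every pattern $\pi$ and every tuple $(S_1,\dots,S_l)$ such that all $A'_{S_i}$ are non-empty and $S=\pi[S_1,\dots,S_l]\subseteq\mathcal P$. We replace $A'_S$ by the group generated by $A'_S$ and all values $\pi(x,g_1,\dots,g_l)$ with $g_i\in A'_{S_i}$. By \eqref{eq:closure}, this preserves $A'_S\subseteq A_S$.

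A round is effective. Writing each $g_i$ as an integer combination of generators turns $\pi(x,g_1,\dots,g_l)$ into a polynomial function on some $\Z^r$, of degree at most $\deg\pi$. By Newton's forward difference formula, all its values are integer combinations of its values on $\{0,\dots,\deg\pi\}^r$.

Ascending chains of subgroups of $\Z[x]_{\le d}$ are finite, and equality of subgroups is decidable by integer linear algebra. So we eventually reach, and detect, a round in which nothing changes.

At that point $A'_S=A_S$ for all $S$. To see this, let $v$ be as in \eqref{eq:step} with $S(v)\subseteq\mathcal P$. Since each $t_i$ occurs in $\pi$, every member of $S(v_i)$ divides a member of $S(v)$, and so $S(v_i)\subseteq\mathcal P$. By induction along the algorithm, $v_i(x,0)\in A'_{S(v_i)}$ for all $i$. As the last round changed nothing, $v(x,0)\in A'_{S(v)}$.
\qed\end{proof}

\thmdec*

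\begin{proof}
The case $p=0$ is trivial. Otherwise, by \cref{prop:criterion}, an accurate branch-free algorithm exists if and only if there is a non-empty $S\subseteq\mathcal P$ such that $p\in A_S$ and
\[
\exists C\ \ \forall x\in D\quad\bigwedge_{g\in S}|g(x)|^2\le C\,|p(x)|^2 .
\]
There are finitely many sets $S$. The first condition is decidable by \cref{lem:groups}. The second is decidable by Tarski's theorem, identifying $\C^n$ with $\R^{2n}$ in the complex case.

It remains to remove branching on $\C^n$, as is also done in~\cite{DDH}. Given an accurate algorithm, follow the path on which each test answers `$=$' exactly when its two operands are the same polynomial in $(x,\delta)$. This path is taken for all $(x,\delta)$ outside the zero set of some non-zero polynomial. The branch-free algorithm along this path therefore satisfies each accuracy bound on a dense subset of $\C^n\times\{\delta\mid\max_i|\delta_i|\le\eps\}$. By continuity it satisfies the bound on the whole set.
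\qed\end{proof}

The proof also decides the branch-free problem on every semialgebraic domain that contains a non-empty open cone, for example the positive orthant. When the answer is positive, an accurate algorithm can be found by enumeration.

\appendix

\section{Proof of Lemma~\ref{lem:rules}}\label{app:rules}

\lemrules*

\begin{proof}
By~\cite[Chapter~14]{Minsky}, there is a deterministic two-counter machine such that the set of $c\in\N$ for which it halts from the configuration $(\ell_1,c,0)$ is complete for the recursively enumerable sets. Let its states be $\ell_1,\dots,\ell_{q-1}$, where $\ell_{q-1}$ is the halting state. We may assume that, on these runs, it decrements only positive counters and empties both counters before halting.

Encode the configuration $(\ell_i,c,c')$ as $q\,2^c3^{c'}+i$. We define a partial map $\varphi$ on the positive integers by the clauses below. In each clause $m$ ranges over $\N$, and $b$ is $2$ or $3$ according to the counter on which state $\ell_i$ acts.
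\begin{itemize}
\item If $\ell_i$ increments and moves to $\ell_j$, then
\[q(m+1)+i\ \mapsto\ qb(m+1)+j.\]
\item If $\ell_i$ decrements and moves to $\ell_j$, then
\[qb(m+1)+i\ \mapsto\ q(m+1)+j.\]
\item If $\ell_i$ moves to $\ell_j$ when the counter is zero and to $\ell_{j'}$ otherwise, then
\begin{align*}
q(bm+e)+i\ &\mapsto\ q(bm+e)+j\qquad(0<e<b),\\
qb(m+1)+i\ &\mapsto\ qb(m+1)+j'.
\end{align*}
\item For the halting state,
\[q(m+1)+(q-1)\ \mapsto\ qm.\]
\end{itemize}
The left-hand sides are pairwise disjoint progressions of positive integers, so $\varphi$ is well defined, and its values are non-negative. On codes of configurations it follows the machine, and it sends the code of $(\ell_{q-1},0,0)$ to $0$.

Each clause has the form $k'm+r'\mapsto km+r$ with $k,k'\ge1$. For each clause we take the rule $(k,r,k',r')$. Let $G'$ consist of all $j\le0$, together with the positive integers that some iterate of $\varphi$ sends to $0$. Then $G'$ satisfies \eqref{eq:rule}, so $G\subseteq G'$. Induction on the number of iterations gives $G'\subseteq G$. Hence $q\,2^c+1\in G$ if and only if the machine halts from $(\ell_1,c,0)$. The set $G$ is recursively enumerable by its definition.
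\qed\end{proof}

\section{Proof of Lemma~\ref{lem:norm}}\label{app:norm}

\lemnorm*

\begin{proof}
For a fixed algorithm, all the polynomials in $\delta$ below have degree bounded independently of $x$. We use two facts about real or complex polynomials of bounded degree.
\begin{enumerate}
\item $\|uu'\|\asymp\|u\|\,\|u'\|$. Indeed, $\|uu'\|$ is continuous and non-zero on the compact set of pairs with $\|u\|=\|u'\|=1$.
\item If $u_0,\dots,u_r$ do not involve the variable $\delta_i$, then
\[
\Bigl\|\sum_j(1+\delta_i)^ju_j\Bigr\|\asymp\max_j\|u_j\|.
\]
Indeed, passing from powers of $\delta_i$ to powers of $1+\delta_i$ is an invertible linear change of basis.
\end{enumerate}

We claim that for any polynomial $\pi=\sum_\beta c_\beta(x)t^\beta$ and distinct results $v_1,\dots,v_l$,
\begin{equation}\label{eq:tropical}
\|\pi(x,v_1,\dots,v_l)\|\asymp\max_\beta\ |c_\beta(x)|\prod_i\|v_i\|^{\beta_i}.
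\end{equation}
The proof is by induction on $l$, the case $l=0$ being trivial. Renumber the results so that $v_l$ is computed last. Then $v_l=(1+\delta')u$, where the error $\delta'$ occurs in none of $u,v_1,\dots,v_{l-1}$, and $\|u\|\asymp\|v_l\|$ by the first fact. Write $\pi=\sum_j\pi_j(x,t_1,\dots,t_{l-1})\,t_l^j$. The second fact and then the first give
\begin{align*}
\|\pi(x,v_1,\dots,v_l)\|&\asymp\max_j\|\pi_j(x,v_1,\dots,v_{l-1})\,u^j\|\\
&\asymp\max_j\|\pi_j(x,v_1,\dots,v_{l-1})\|\,\|v_l\|^j .
\end{align*}
Applying the induction hypothesis to each $\pi_j$ proves \eqref{eq:tropical}.

Finally, let $v$ be as in \eqref{eq:step}. By the first fact, $\|v\|\asymp\|\pi(x,v_1,\dots,v_l)\|$. By induction along the algorithm, $\|v_i\|\asymp\max_{g\in S(v_i)}|g(x)|$ for each $i$. Substituting these into \eqref{eq:tropical} gives $\|v\|\asymp\max_{g\in S(v)}|g(x)|$.
\qed\end{proof}

\end{document}
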